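\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\risk}{\operatorname{risk}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{Minimax error of continuous free energy surfaces from biased simulations, and the biases that minimize it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Continuous free energy surfaces can be fitted to umbrella sampling data by maximum likelihood. This does not tell us how close the fit is to the true surface, whether another estimator would be closer, or whether other biases would have been more informative. We answer these questions for smooth surfaces and independent samples of $d$ periodic collective variables. For $N$ samples from harmonic umbrellas of width $\sigma$, the information about Fourier mode $j$ is $N(1-e^{-\sigma^2|j|^2})$, up to a factor controlled by the curvature of the surface and the spacing of the umbrellas. From this we obtain the minimax mean square error, with its exact constant when the umbrellas are stiff and closely spaced. It is attained by the biased states likelihood fit of Shirts and Ferguson, followed by a shrinkage step that requires no knowledge of the smoothness. We then optimize over the biases. Harmonic umbrellas with spring constant proportional to the barrier scale $R$ come within a constant factor of the best biases that can be chosen in advance. Every such choice incurs an error of order at least $R/N$ in one dimension and $(R\ln R)/N$ in two. A single round of feedback removes this term and attains the exact minimax constant over all sequential biasing schemes.
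\end{abstract}

\maketitle

\section{Introduction}

A free energy surface (FES) summarizes the stable states of a molecular system, and the barriers between them, in terms of a few collective variables. An unbiased simulation rarely visits the barriers, so the FES is usually computed by umbrella sampling~\cite{Torrie}. Simulations are run under a set of biasing potentials and are then combined, for example by weighted histograms~\cite{Kumar} or by the multistate Bennett acceptance ratio (MBAR)~\cite{MBAR}.

Several methods fit a continuous function to the samples. Lee \textit{et al.}~\cite{vFEP} maximized a spline likelihood, Schofield~\cite{Schofield} adapted the parameterization to the data, and Stecher \textit{et al.}~\cite{Stecher} used Gaussian process regression. Shirts and Ferguson~\cite{SF} placed the likelihood methods in a common Bayesian framework. They found in a test case that the product of the likelihoods of the biased states gives the most stable fit. That fit is optimal in the sense of being closest to the data within a chosen family of functions. Its distance from the true FES was not bounded, and the prior and the biases were left to the user.

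Much is known about the errors of particular estimators. Gill \textit{et al.}~\cite{GVW} gave the large-sample theory of reweighting from a fixed number of biased distributions. K\"astner and Thiel~\cite{KT} and Zhu and Hummer~\cite{ZH} estimated how mean force errors accumulate along a profile. Thiede \textit{et al.}~\cite{Thiede} and Li \textit{et al.}~\cite{Li} derived asymptotic variances for the eigenvector method and for MBAR. Recently, Lee, Santana-Gijzen and Weare~\cite{LSW} proved finite-sample bounds for averages computed by the eigenvector method, and Micaletto~\cite{Micaletto} did so for bridge sampling. For a single partition function ratio, the cost of choosing the sampled states in advance is studied in Refs.~\cite{Kolmogorov,Harris,Guo}. The closest optimality result for an entire function is that of Efromovich~\cite{Efromovich}, who found the exact minimax error for a density observed through one fixed biasing function. In that setting the bias changes the constant but not the rate.

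The present work goes beyond these results in two respects. First, we determine the minimax error of the whole FES when the number of umbrellas, their stiffness and the barrier height may all grow with $N$, and we give an estimator that attains it (Theorem~1). Here the biases can change the rate. The result holds even with one sample per umbrella. Second, we find the best error achievable with \emph{any} biases, whether they are chosen in advance or sequentially (Theorem~2). To our knowledge neither result was known.

Our statistical tools are established ones. They are Pinsker's filter~\cite{Pinsker} and its lower bound by the van Trees inequality~\cite{GL,BL}, blockwise shrinkage~\cite{EP,Tsybakov}, and Hessian comparisons for exponential families~\cite{BS,Bach}. The main new steps are a two-sided formula for the information in harmonic umbrellas and a matching limit on the information in arbitrary fixed biases.

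As in Ref.~\cite{SF}, we treat the data as independent equilibrium samples under each bias. The estimator knows the biases and the sampled values of the collective variables. It does not see forces or energies.

\section{Theory: the error of a FES estimated from biased data}

\subsection{Surfaces, designs and risk}

We take the collective variables to be $d$ angles, $\xi\in(\mathbb{R}/2\pi\mathbb{Z})^d$, and measure energies in units of $k_BT$. The additive constant in the FES $F$ is fixed by giving $F$ mean zero. For each pair $\pm j$ of nonzero integer vectors, let $\varphi_j$ and $\varphi_{-j}$ be $\sqrt2\cos(j\cdot\xi)$ and $\sqrt2\sin(j\cdot\xi)$. These functions are orthonormal for the uniform probability measure, whose $L^2$ norm we write as $\|\cdot\|$, and $\varphi_j^2+\varphi_{-j}^2=2$. The coefficients of a function $h$ are denoted by $h_j$.

We assume only that $F$ lies in the Sobolev ball
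\begin{equation}
\cF=\Big\{\sum_{j\neq0}\theta_j\varphi_j:\ \sum_{j\ne0}|j|^{2s}\theta_j^2\le R^2\Big\},\qquad s>1+\frac{3d}{2}.
\end{equation}
By the Cauchy--Schwarz inequality, both $|F|$ and the operator norm of $\nabla^2F$ are at most $c_sR$, where $c_s^2=\sum_{j\ne0}|j|^{4-2s}<\infty$. The ball contains $\sqrt2R\cos\xi_1$, so $R$ sets the scale of the barriers.

A sample taken under a bias $b$ has density proportional to $e^{-F-b}$. Any $b$ with $0<\int e^{-b}<\infty$ is allowed. A \emph{fixed design} specifies the biases for all $N$ samples in advance. In a \emph{sequential design}, each bias may depend on all earlier samples. We judge an estimator $\tilde F$ by
\begin{equation}
\risk(\tilde F)=\sup_{F\in\cF}\E\|\tilde F-F\|^2 .
\end{equation}
Throughout, $c$ and $C$ are positive constants that do not depend on $N$, $R$, $F$ or the design, and terms $o(1)$ are uniform in $F$.

Consider a fixed design with $N_k$ samples under bias $b_k$, for $k=1,\dots,K$. For a trial surface $F_\theta=\theta\cdot\varphi$, the negative logarithm of the biased states likelihood~\cite{SF} is, up to a constant,
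\begin{equation}
S(\theta)=\sum_{n=1}^NF_\theta(\xi_n)+\sum_{k=1}^KN_k\ln\int e^{-F_\theta-b_k}\,d\xi .
\end{equation}
The Fisher information about a perturbation $h$ of $F$ is
\begin{equation}
I_F(h)=\sum_kN_k\Var_{k,F}(h),
\end{equation}
where the variance is taken under the $k$th biased distribution. The Hessian of $S$ is the matrix of the quadratic form $I_{F_\theta}$.

\subsection{The information in harmonic umbrellas}

In the \emph{harmonic design}, the centers $z_k$ form a cubic grid of spacing $\Delta\le\sigma$ on the torus. There are $K=(2\pi/\Delta)^d$ umbrellas, each with $N/K\ge1$ samples. The restraint has spring constant $\sigma^{-2}$ and is made periodic by summing over images:
\begin{equation}
e^{-b_k(\xi)}=\sum_{l\in\mathbb{Z}^d}e^{-|\xi-z_k+2\pi l|^2/2\sigma^2}.
\end{equation}
The discreteness of the grid enters only through $\alpha=2\sum_{l\ge1}e^{-\pi^2l^2\sigma^2/2\Delta^2}$, which is below $0.015$.

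\textbf{Lemma 1.} \textit{Suppose that $\sigma^2\|\nabla^2F\|_{\rm op}\le\eta\le1/2$ everywhere. Then every bounded $h$ satisfies}
\begin{equation}
c_-\sum_j\frac{h_j^2}{v_j}\le I_F(h)\le c_+\sum_j\frac{h_j^2}{v_j},\label{eq:sandwich}
\end{equation}
\textit{with}
\begin{equation}
v_j=\frac{1}{N(1-e^{-\sigma^2|j|^2})},\qquad c_\pm=\frac{(1\pm\eta)^{3d/2}(1\pm\alpha)^d}{(1\mp\eta)^{1+d/2}} .\label{eq:cpm}
\end{equation}

\textit{Proof.} A sample from the umbrella at $z$ is the reduction modulo $2\pi$ of a point $u\in\mathbb{R}^d$ with density $e^{-F(u)-|u-z|^2/2\sigma^2}/Z(z)$. Write the variance as half the mean square difference between two independent points $x\pm y/2$. For each $x$, put
\[
r(u)=F(x+u)-F(x)-u\cdot\nabla F(x),\qquad\text{so that}\qquad |r(u)|\le\eta|u|^2/2\sigma^2 .
\]
By periodicity, we may restrict $x$ to one cell if we let $z$ run over the whole lattice. This gives
\begin{align}
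I_F(h)&=\frac{N}{2K}\int_{[0,2\pi)^d}\!dx\;Q(x)\int_{\mathbb{R}^d}\!dy\,\big[h(x+\tfrac y2)-h(x-\tfrac y2)\big]^2e^{-|y|^2/4\sigma^2-r(y/2)-r(-y/2)},\label{eq:dirichlet}\\
Q(x)&=\sum_{z\in\Delta\mathbb{Z}^d}\frac{e^{-2F(x)-|x-z|^2/\sigma^2}}{Z(z)^2}
=\sum_p\frac{e^{-|p|^2/\sigma^2}}{\big[\int e^{-r(u)-|u-p|^2/2\sigma^2}du\big]^2}.\nonumber
\end{align}
In the last step we completed the square and set $p=z-x-\sigma^2\nabla F(x)$. The value of $F$ has canceled, and its slope only translates the lattice over which $p$ runs.

Each term of $Q$ increases with $r$. It is therefore bounded on either side by its values for $r(u)=t|u|^2/2\sigma^2$ with $t=\pm\eta$, which are
\[
\Big(\frac{1+t}{2\pi\sigma^2}\Big)^de^{-|p|^2/(1+t)\sigma^2}.
\]
By Poisson summation and $1+t\ge1/2$, the sum of this exponential over any translate of the lattice is $\Delta^{-d}[\pi(1+t)\sigma^2]^{d/2}$ times a factor between $(1-\alpha)^d$ and $(1+\alpha)^d$. Hence $Q(x)$ lies between the two numbers
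\[
(1\pm\eta)^{3d/2}(1\pm\alpha)^d\,\Delta^{-d}(4\pi\sigma^2)^{-d/2}.
\]
The exponent in eq.~\ref{eq:dirichlet} lies between $-(1\pm\eta)|y|^2/4\sigma^2$. We have $K\Delta^d=(2\pi)^d$, and by Parseval's identity the average over $x$ of half the squared difference is $\sum_jh_j^2(1-\cos j\cdot y)$. The remaining integrals are
\[
(4\pi\sigma^2)^{-d/2}\int e^{-(1\mp\eta)|y|^2/4\sigma^2}(1-\cos j\cdot y)\,dy=(1\mp\eta)^{-d/2}\big(1-e^{-\sigma^2|j|^2/(1\mp\eta)}\big).
\]
By concavity, $1-e^{-mx}\le m(1-e^{-x})$ for $m\ge1$, and the reverse holds for $m\le1$. This gives eq.~\ref{eq:cpm}. \hfill$\square$

Features narrower than an umbrella are thus measured with variance about $1/N$, as they would be under uniform sampling. Broad features are measured only through their gradient, with variance about $1/(N\sigma^2|j|^2)$.

\subsection{From information to error}

We call a positive function $v$ on $[1,\infty)$ a \emph{noise spectrum} if $v(x)$ is nonincreasing and $x^2v(x)$ is nondecreasing. We write $v_j=v(|j|)$, and we let $N_*=1/v(1)$ be the effective number of samples for the broadest modes. Then $N_*\le1/v_j\le N_*|j|^2$. The two examples we need are
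\[
v^\sigma(x)=\frac1{N(1-e^{-\sigma^2x^2})}\qquad\text{and}\qquad v^0(x)=\frac1N .
\]

Suppose that each $\theta_j$ were observed with variance $v_j$ and then multiplied by $\lambda_j=(1-(|j|/M)^s)_+$. Adding the variance to the bound $R^2M^{-2s}$ on the squared bias gives Pinsker's quantity~\cite{Pinsker},
\begin{equation}
\cR(v)=\min_{M>0}\Big\{\sum_jv_j\lambda_j^2+R^2M^{-2s}\Big\}.\label{eq:pinsker}
\end{equation}
It increases with $v$, and $\cR(mv)\le m\cR(v)$ for $m\ge1$. From now on $M$ denotes the minimizer. The expression in braces is convex in $M^{-s}$, and setting its derivative to zero gives
\begin{equation}
\sum_jw_j=R^2,\qquad w_j=v_j|j|^s(M^s-|j|^s)_+,\qquad \cR(v)=\sum_jv_j\lambda_j .\label{eq:stationary}
\end{equation}
When $R\ge1$ and $N_*\to\infty$, we have
\begin{equation}
M^{2s+d}\ge cN_*,\qquad \cR(v)\ge c\,x^dv(x)\ \ (1\le x\le M/2),\qquad \max_jw_j\le CR^2M^{-d}.\label{eq:facts}
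\end{equation}
The first bound follows from $w_j\le M^{2s}/N_*$. The second follows by keeping the terms with $|j|\le x$, and it includes $\cR(v)\ge c/N_*$. For the third, every $w_j$ is at most $v(M)M^{2s}$, and the modes with $M/4\le|j|\le M/2$ each have at least a fixed fraction of this value.

\section{Model selection by shrinkage}

Equation~\ref{eq:pinsker} involves $s$ and $R$, which are unknown in practice. The following estimator $\hat F$ uses neither. Let $L=\ln N_*$.

\textbf{1. Fit more modes than are needed.} Minimize $S$ over the $D$ modes with $0<|j|\le J=N_*^{1/(3d)}/L^2$. Call the minimizer $\hat\theta$ and the Hessian there $\hat H$.

\textbf{2. Group the modes into shells.} With $J_i=L^3(1+1/L)^i$, shell $i\ge1$ consists of the fitted modes with $J_{i-1}<|j|\le J_i$. Modes with $|j|\le J_0$ are left unchanged.

\textbf{3. Shrink each shell.} In shell $B$, replace the coefficient vector $\hat\theta_B$ by
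\begin{equation}
\Big(1-\frac{\hat V_B}{|\hat\theta_B|^2}\Big)_+\hat\theta_B,\qquad \hat V_B=\sum_{j\in B}(\hat H^{-1})_{jj}.\label{eq:shrink}
\end{equation}
As a formal safeguard, we set $\hat F=0$ if $\hat\theta$ does not exist or if $|\hat\theta|>\exp(L^{3/2})$.

Step 3 is the empirical Bayes rule for a Gaussian prior whose variance is estimated separately in each shell. It replaces both the information criterion and the hand-set smoothing prior of Ref.~\cite{SF}.

The analysis begins with a finite-sample statement about the likelihood fit. It holds for any biases and any basis, including splines.

\textbf{Lemma 2.} \textit{Take any fixed design and any vector $\varphi$ of $D$ bounded basis functions. Write $F=\theta^\circ\cdot\varphi+T$ with $T$ bounded. Let $H$ be the matrix of $I_F$ in this basis, assumed invertible, and put $|u|_H^2=u^{\mathsf T}Hu$ and}
\[
U=\sum_n[\varphi(\xi_n)-\E\varphi(\xi_n)],\qquad \ell=\sup_\xi|H^{-1/2}\varphi(\xi)|,\qquad\tau^2=I_F(T).
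\]
\textit{Let $\gamma>0$ satisfy $\gamma\ge\tau$ and $\omega:=8\ell\gamma+2\|T\|_\infty\le1/4$. With probability at least $1-2De^{-\gamma^2/4D}$, the function $S$ has a unique minimizer, and}
\begin{equation}
|\hat\theta-\theta^\circ+H^{-1}U|_H\le5\omega\gamma+2\tau,\qquad\|F_{\hat\theta}-F\|_\infty\le\frac\omega2,\qquad e^{-\omega}H\preceq\hat H\preceq e^\omega H .\label{eq:linear}
\end{equation}

The leading error $-H^{-1}U$ has mean zero and covariance $H^{-1}$, which is the Cram\'er--Rao bound. The lemma is proved in Appendix Section~\ref{app:linear}. In Appendix Section~\ref{app:shrink} we combine it with an analysis of eq.~\ref{eq:shrink} to obtain the following bound.

\textbf{Proposition 1.} \textit{Fix $0<a<(s-1)/(3d)-1/2$. Let $v$ be a noise spectrum with $N_*\to\infty$ and $1\le R\le N_*^a$. Suppose that a fixed design satisfies eq.~\ref{eq:sandwich} at $F\in\cF$ for this spectrum, with $c\le c_-\le1$ and $c_+\le C$. Then}
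\[
\E\|\hat F-F\|^2\le(1+o(1))\,\cR(v)/c_- .
\]
\textit{Moreover, $\|F_{\hat\theta}-F\|_\infty=o(1)$ except with probability at most $e^{-L^2/5}$.}

\textbf{Theorem 1.} \textit{Consider harmonic designs with $N_*=N(1-e^{-\sigma^2})\to\infty$, $1\le R\le N_*^a$ and $\eta=c_sR\sigma^2\le1/2$, where $a$ is as above. Then}
\begin{equation}
\frac{1-o(1)}{(1+\alpha)^d}\,\cR(v^\sigma)\le\inf_{\tilde F}\risk(\tilde F)\le\risk(\hat F)\le\frac{1+o(1)}{c_-}\,\cR(v^\sigma),
\end{equation}
\textit{where the infimum is over all estimators. In particular, if $R\sigma^2\to0$ and $\Delta/\sigma\to0$, the minimax risk is $(1+o(1))\cR(v^\sigma)$ and $\hat F$ attains it.}

The upper bound is Lemma 1 together with Proposition 1. The lower bound is proved in Appendix Section~\ref{app:lower}.

\section{Can other biases do better?}

Theorem 1 requires springs that are stiffer than the curvature of the surface, and stiff springs lose information about broad features. We now show that no other fixed choice of biases avoids this loss. Write $\cR_0=\cR(v^0)$, and let $\cR_1$ be $\cR(v^\sigma)$ at $\sigma^2=1/R$.

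\textbf{Theorem 2.} \textit{(a) For all $N$ and $R$, every estimator based on any fixed design has risk at least $\cR_1/(20d^{3/2})$.}

\textit{For the remaining parts, let $N\to\infty$ with $1\le R\le N^\beta$, where $\beta$ is fixed and}
\[
0<\beta<\min\Big\{\frac2d,\ \frac{2s-2-3d}{2s-2+3d}\Big\}.
\]
\textit{(b) A harmonic design with $\sigma^2=1/(2c_sR)$ gives $\risk(\hat F)\le C\cR_1$.}

\textit{(c) The smallest risk over all sequential designs and all estimators is $(1+o(1))\cR_0$. It is attained with two rounds of sampling.}

\subsection{A lower bound from the information}

We use the van Trees inequality~\cite{GL} in the following form. Give finitely many coefficients $\theta_j$ independent priors, with compactly supported $C^1$ densities of Fisher information $\cJ_j$, and set the others to zero. Let $\bar I_j$ be the prior average of the Fisher information of the data about $\theta_j$. Then the prior-averaged mean square error of any estimator of $\theta_j$ is at least $1/(\bar I_j+\cJ_j)$. Our likelihoods are smooth in $\theta$ and have bounded scores, so the inequality applies.

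For $|j|<M$, put $t_j^2=w_j/|j|^{2s}$, so that $(1/v_j+1/t_j^2)^{-1}=v_j\lambda_j$. Suppose that, for all these $j$,
\begin{equation}
\bar I_j+\bar I_{-j}\le2A/v_j\qquad\text{and}\qquad\cJ_j\le A/t_j^2 .\label{eq:vt}
\end{equation}
By convexity of $1/x$, the pair $\pm j$ contributes at least $2v_j\lambda_j/A$ to the error. By eq.~\ref{eq:stationary}, the prior-averaged error of every estimator is then at least $\cR(v)/A$.

\subsection{Biases chosen in advance}

\textit{Proof of (a).} Take $v=v^\sigma$ with $\sigma^2=1/R$. For $|j|<M$, give $\theta_j$ the density $\rho_j^{-1}\cos^2(\pi\theta_j/2\rho_j)$ on $[-\rho_j,\rho_j]$, for which $\cJ_j=\pi^2/\rho_j^2$. We choose
\[
\rho_j=R/(2\sqrt d)\quad(|j|=1),\qquad\rho_j=t_j/\sqrt2\quad(|j|>1).
\]
Each of the two groups contributes at most $R^2/2$ to $\sum|j|^{2s}\theta_j^2$, so the prior is supported in $\cF$. The $2d$ modes with $|j|=1$ have equal $w_j$, so they satisfy $t_j^2\le R^2/2d$. Thus $\cJ_j\le2\pi^2/t_j^2$ for all $|j|<M$.

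Now fix any bias and a mode with $|m|=1$. The biased mean of $\varphi_m$ has derivative $-\Var(\varphi_m)$ with respect to $\theta_m$, and it stays within $[-\sqrt2,\sqrt2]$. Therefore
\begin{equation}
\int_{-\rho_m}^{\rho_m}\Var(\varphi_m)\,d\theta_m\le2\sqrt2 .\label{eq:budget}
\end{equation}
Integrating a variance along a tilt in this way is familiar from annealing schedules~\cite{Kolmogorov}. Since the prior density is at most $1/\rho_m$, the prior average of $\Var(\varphi_m)$ is at most $4\sqrt{2d}/R$.

The broadest modes control all the others. For independent samples $\xi$ and $\xi'$ under the same bias, telescoping and the Cauchy--Schwarz inequality give
\begin{equation}
\Var\varphi_j+\Var\varphi_{-j}=\E|e^{ij\cdot\xi}-e^{ij\cdot\xi'}|^2\le|j|^2\sum_{l=1}^d\E|e^{i\xi_l}-e^{i\xi'_l}|^2=|j|^2\sum_{|m|=1}\Var\varphi_m .
\end{equation}
The left side is also at most 2. Summing over the samples and using $\min(1,x)\le2(1-e^{-x})$, we find
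\[
\bar I_j+\bar I_{-j}\le4(2d)^{3/2}N\min\{1,|j|^2/R\}\le8(2d)^{3/2}/v_j .
\]
Equation~\ref{eq:vt} therefore holds with $A=20d^{3/2}$. \hfill$\square$

In words, a bias chosen in advance cannot keep the distribution broad for most of the surfaces that might be present.

\textit{Proof of (b).} Take the largest admissible spacing $\Delta\le\sigma$. Then $K\le CR^{d/2}=o(N)$, so we can give each umbrella $\lfloor N/K\rfloor$ samples at a negligible loss. We have $N_*\ge cN^{1-\beta}$. The condition on $\beta$ says that $\beta/(1-\beta)<(s-1)/(3d)-1/2$, and we choose $a$ strictly between these numbers. Then $R\le N_*^a$ for large $N$, and Theorem 1 applies with $\eta=1/2$. Finally, $v^\sigma$ is at most $2c_s$ times the spectrum that defines $\cR_1$. \hfill$\square$

\subsection{Biases chosen sequentially}

\textit{Proof of (c).} In a sequential design the score for $\theta_j$ is a sum of martingale differences. Its variance is $\sum_n\E\Var(\varphi_j(\xi_n)\mid\text{earlier samples})$. Because $\varphi_j^2+\varphi_{-j}^2=2$, we have $\bar I_j+\bar I_{-j}\le2N$ for every prior. The prior of Appendix Section~\ref{app:lower} turns this into the lower bound $(1-o(1))\cR_0$.

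To attain it, we flatten the surface as in adaptive umbrella sampling~\cite{Mezei}. First spend $N_1=\lfloor N/\ln N\rfloor$ samples on the design of part (b). The strict inequalities on $\beta$ leave room for the logarithm, so Proposition 1 applies. It shows that the unshrunk fit $F_1$ satisfies $\|F_1-F\|_\infty\le\epsilon_N\to0$, except with probability $e^{-c\ln^2N}$. We put $F_1=0$ if the fit does not exist.

Draw the remaining $N_2=N-N_1$ samples under the single bias $-F_1$, and compute $\hat F$ from these samples alone with $N_*=N_2$. When the first round succeeds, their density is within a factor $e^{\pm2\epsilon_N}$ of uniform. Since $\Var h=\min_m\E(h-m)^2$, eq.~\ref{eq:sandwich} then holds with $v=1/N_2$ and $c_\pm=e^{\pm2\epsilon_N}$. Proposition 1, applied conditionally on the first round, bounds the error by $(1+o(1))\cR_0$. By the safeguard, failure of the first round adds at most $4\exp(2\ln^{3/2}N-c\ln^2N)=o(\cR_0)$. \hfill$\square$

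\section{Example: torsional profiles and surfaces}

The bounds can be evaluated in closed form. Let $\Omega_d$ be the volume of the unit ball. Replacing the sums in eq.~\ref{eq:stationary} by integrals for $v^0$ gives the classical value
\begin{equation}
\cR_0\sim\frac{s\,\Omega_d}{s+d}\,\frac{M_0^d}{N},\qquad M_0^{2s+d}\sim\frac{(s+d)(2s+d)}{s\,d\,\Omega_d}NR^2 ,
\end{equation}
where $M_0$ is the minimizer for $v^0$ and $\sim$ means that the ratio tends to one. Thus $\cR_0$ is of order $R^{2d/(2s+d)}N^{-2s/(2s+d)}$.

For $\sigma\le1\le R$ and $N\sigma^2\to\infty$, we show in Appendix Section~\ref{app:eval} that
\begin{align}
\cR(v^\sigma)&\sim\cR_0+\frac{\pi^2}{3N\sigma^2}&&(d=1),\label{eq:d1}\\
\cR(v^\sigma)&\sim\cR_0+\frac{2\pi}{N\sigma^2}\ln\min\big\{\sigma^{-1},(N\sigma^2R^2)^{1/2s}\big\}&&(d=2).\label{eq:d2}
\end{align}
For $d\ge3$,
\begin{equation}
\max\{\cR_0,cE\}\le\cR(v^\sigma)\le\cR_0+CE,\qquad E=R^2(N\sigma^2R^2)^{-2s/(2s+d-2)}.\label{eq:d3}
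\end{equation}
These formulas have three consequences.
\begin{itemize}
\item The second term of eq.~\ref{eq:d1} has the form of the accumulated mean force error of Refs.~\cite{KT,ZH}. Theorem 1 shows that no smoothing or reweighting of the same samples can remove it.

\item At fixed $R$, take $\sigma=1/\ln N$ and $\Delta/\sigma\to0$. Then $\risk(\hat F)\sim\cR_0$ in every dimension. Ordinary umbrella sampling with eq.~\ref{eq:shrink} is then as accurate as the best sequential scheme, including the constant.

\item For high barriers, feedback changes the rate. The best fixed design has risk of order $\cR_0+R/N$ for $d=1$ and $\cR_0+(R\ln R)/N$ for $d=2$. For example, with $d=1$, $s=4$ and $R=N^{1/4}$, the best fixed design gives $N^{-3/4}$ and two rounds give $N^{-5/6}$.
\end{itemize}

The shrinkage step matters at leading order. In the Gaussian problem with spectrum $v^0$, keeping all modes up to a fixed cutoff $X$ has worst-case error asymptotic to $\Omega_dX^d/N+R^2X^{-2s}$. Even for the best $X$, this exceeds $\cR_0$ by the classical factor $[(s+d)(2s+d)/2s^2]^{2s/(2s+d)}$, which is $1.46$ for $d=1$ and $s=3$.

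\section{Conclusions}

We have determined how accurately a smooth FES can be recovered from biased equilibrium samples. For stiff, closely spaced harmonic umbrellas, the answer is eq.~\ref{eq:pinsker} with the spectrum of eq.~\ref{eq:cpm}. It is attained by shrinking the biased states likelihood fit, without binning and without first estimating the free energies of the umbrellas. Harmonic umbrellas are optimal up to a constant among all fixed designs, and two rounds suffice for exact optimality among all sequential ones.

The results assume periodic variables, independent samples and $s>1+3d/2$. They do not account for the time needed to decorrelate, which is usually longer under a flattening bias than under a stiff restraint, and they do not cover estimators that use forces. The designs of Theorem 2 use the curvature bound $c_sR$, although the estimator does not. The cutoff and shells were chosen for the asymptotic proof, and we have not tested the estimator numerically. The exact constant for the best fixed design at high barriers remains open.

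\section*{Appendix}

\subsection{Linearizing the likelihood fit}\label{app:linear}

We prove Lemma 2. The vector $H^{-1/2}U$ has identity covariance and is a sum of independent centered terms of norm at most $2\ell$. Since $\ell\gamma\le1/32$, Bernstein's inequality shows that each coordinate exceeds $\gamma/\sqrt D$ in absolute value with probability at most $2e^{-\gamma^2/4D}$. With the stated probability, therefore, $|H^{-1/2}U|\le\gamma$. We work on this event.

Let $|u|_H\le4\gamma$ and $g=u\cdot\varphi-T$, so that $F_{\theta^\circ+u}=F+g$ and $\|g\|_\infty\le\omega/2$. For $0\le t\le1$, replacing $F$ by $F+tg$ changes each biased density by a factor within $e^{\pm\omega}$. Using $\Var h=\min_m\E(h-m)^2$, we obtain
\begin{equation}
e^{-\omega}I_F\le I_{F+tg}\le e^\omega I_F .\label{eq:compare}
\end{equation}
Let $\tilde I(\cdot,\cdot)$ be the average over $t\in[0,1]$ of the corresponding bilinear forms. Differentiating the biased means along $F+tg$ gives
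\[
\nabla S(\theta^\circ+u)=U+\tilde I(\varphi,g)=U+Hu+\varepsilon(u),\qquad \varepsilon(u)=(\tilde I-I_F)(\varphi,u\cdot\varphi)-\tilde I(\varphi,T).
\]
We apply polarization to the first term of $\varepsilon$ and the Cauchy--Schwarz inequality to the second. With eq.~\ref{eq:compare}, this gives
\[
|H^{-1/2}\varepsilon(u)|\le4\gamma(e^\omega-1)+e^\omega\tau .
\]
For $\omega\le1/4$ and $\tau\le\gamma$, the right side is less than $3\gamma$ and at most $5\omega\gamma+2\tau$.

It follows that $u\cdot\nabla S>0$ on the sphere $|u|_H=4\gamma$. The function $S$ is strictly convex, because its Hessian at any point dominates a positive multiple of $H$. It therefore has a unique minimizer, which lies inside the sphere. Setting $\nabla S=0$ gives the first part of eq.~\ref{eq:linear}. The other two parts are the bound on $g$ and eq.~\ref{eq:compare} at $t=1$. \hfill$\square$

\subsection{The risk after shrinkage}\label{app:shrink}

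We first treat one shell. Let $\psi(y,V)=(1-V/|y|^2)_+\,y$.

\textbf{Lemma 3.} \textit{Let $y=\theta+\zeta$, where $\zeta=\sum_n\zeta_n$ is a sum of independent centered vectors. Suppose that its covariance $\Sigma$ has trace $V$ and largest eigenvalue $\nu$, and that $|\zeta_n|^2\le\nu$. Put $\lambda^*=|\theta|^2/(|\theta|^2+V)$. Then $\E|\psi(y,V)-\lambda^*y|^2\le8\nu$.}

\textit{Proof.} Let $q=|y|^2$ and $\bar q=\E q=|\theta|^2+V$. If $q\ge V$, the distance in question is $V|q-\bar q|/(\bar q\sqrt q)$. If $q<V$, it is $|\theta|^2\sqrt q/\bar q$, and $|\theta|^2\le\bar q-q$. In both cases it is at most $\sqrt V|q-\bar q|/\bar q$. By independence,
\[
\Var|\zeta|^2\le\sum_n\E|\zeta_n|^4+2\tr\Sigma^2\le3\nu V .
\]
Hence $\Var q\le2\Var|\zeta|^2+8\theta^{\mathsf T}\Sigma\theta\le8\nu\bar q$. The mean square distance is at most $8\nu V/\bar q\le8\nu$. \hfill$\square$

We now prove Proposition 1 in three steps.

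\textbf{1. Reduction to the linear term.} Apply Lemma 2 with $T$ the part of $F$ beyond $J$ and with $\gamma=L\sqrt D$. Equation~\ref{eq:sandwich} gives
\[
H^{-1}\preceq c_-^{-1}\operatorname{diag}(v_j)\preceq(c_-N_*)^{-1}\mathrm{Id},
\]
so that $\ell^2\le CD/N_*$. We also have $D\le CJ^d$ and $\|T\|_\infty\le CRJ^{d/2-s}$. The choices of $J$ and $a$ then yield
\begin{align*}
\tau^2&\le CN_*R^2J^{2-2s}\le CN_*^{1+2a-(2s-2)/(3d)}L^{4s-4}\to0,\\
\ell\gamma^2&\le CL^2D^{3/2}N_*^{-1/2}\le CL^{2-3d}\to0,\\
\gamma\|T\|_\infty&\le CLJ^{d-1}N_*^{-1/2}\,(N_*R^2J^{2-2s})^{1/2}\to0 .
\end{align*}
Thus $\omega\gamma\to0$ and the hypotheses of Lemma 2 hold for large $N_*$. Its failure probability is at most $2De^{-L^2/4}\le e^{-L^2/5}$, which proves the last claim of the proposition. Also, $\|T\|^2\le R^2J^{-2s}=o(1/N_*)$.

Put $y=\theta^\circ-H^{-1}U$ and $V_B=\sum_{j\in B}(H^{-1})_{jj}$. On the event of Lemma 2,
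\[
|\hat\theta-y|^2=o(1/N_*),\qquad\sum_B\big(\hat V_B^{1/2}-V_B^{1/2}\big)^2\le\omega^2\tr H^{-1}\le C\omega^2D/N_*=o(1/N_*).
\]
On that event $|\hat\theta|\le R+1$, so the safeguard is inactive. Direct differentiation shows that $\psi$ is 2-Lipschitz in $y$ and in $\sqrt V$. The coefficients of $\hat F$ are therefore within $o(N_*^{-1/2})$ of the vector obtained by applying $\psi(\cdot,V_B)$ to each shell of $y$.

Off that event the squared error is at most $(e^{L^{3/2}}+R)^2$, which contributes $o(1/N_*)$ in expectation. Since $\cR(v)\ge c/N_*$, Minkowski's inequality shows that it suffices to bound the error of the shrunken $y$.

\textbf{2. Replacement by ideal factors.} Let $P_B$ select the coordinates in $B$. The largest eigenvalue of the covariance of $y_B$ is $\nu_B=\|P_BH^{-1/2}\|_{\rm op}^2\le v(L^3)/c_-$. Each independent summand of $y_B-\theta_B$ has squared norm at most $4\ell^2\nu_B\le\nu_B$, so Lemma 3 applies.

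There are at most $CL^2$ shells. By eq.~\ref{eq:facts}, $M$ grows as a power of $N_*$, so $L^3/M\to0$ and
\[
8\sum_B\nu_B\le CL^2v(L^3)\le CL^{2-3d}\,\cR(v)=o(\cR(v)).
\]
By Minkowski's inequality again, we may replace $\psi(y_B,V_B)$ by $\lambda_B^*y_B$.

\textbf{3. Comparison with Pinsker's filter.} The factor $\lambda_B^*$ minimizes the mean square error $(1-\lambda)^2|\theta_B|^2+\lambda^2V_B$. In shell $i$ it is therefore at least as good as $\lambda=(1-(J_i/M)^s)_+$. For every $j$ in the shell, this value satisfies
\[
\lambda\le\lambda_j,\qquad1-\lambda\le(1+1/L)^s(|j|/M)^s .
\]
The unshrunk modes have no bias, and for them $\lambda_j=1-o(1)$ uniformly. The total error is thus at most
\[
(1+1/L)^{2s}R^2M^{-2s}+\frac{1+o(1)}{c_-}\sum_jv_j\lambda_j^2\le\frac{1+o(1)}{c_-}\,\cR(v).
\]
This proves Proposition 1. \hfill$\square$

\subsection{Lower bounds with exact constants}\label{app:lower}

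Fix $\delta\in(0,1)$. Smooth truncation of a Gaussian gives a $C^1$ density on some interval $[-G,G]$ with second moment at most 1 and Fisher information at most $1+\delta$. Let $\chi_j$ be independent draws from it, and put $\theta_j=\sqrt{1-\delta}\,t_j\chi_j$ for $|j|<M$. Then $\cJ_j\le(1+\delta)/[(1-\delta)t_j^2]$.

This prior lies almost entirely in $\cF$. Indeed, $\sum|j|^{2s}\theta_j^2=(1-\delta)\sum w_j\chi_j^2$ has mean at most $(1-\delta)R^2$, and $\sum w_j^2\le CR^4M^{-d}$ by eq.~\ref{eq:facts}. Hoeffding's inequality gives
\[
\Pr(F\notin\cF)\le e^{-c_\delta M^d}.
\]
We may project any estimator onto the closed convex set $\cF$ without increasing its risk. Its squared error under the prior is then at most $(1+G)^2R^2$. Its risk is therefore at least its prior-averaged error minus $(1+G)^2R^2e^{-c_\delta M^d}$. This correction is $o(\cR(v))$, because $R^2\le M^{2s}\cR(v)$ and $M\to\infty$.

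For Theorem 2(c), take $v=v^0$. Equation~\ref{eq:vt} holds with $A=(1+\delta)/(1-\delta)$, and we let $\delta\to0$ after $N\to\infty$.

For Theorem 1, take $v=v^\sigma$. Everywhere on the support of the prior,
\[
\|\nabla^2F\|_{\rm op}\le\sqrt2\,G\sum_{|j|<M}|j|^2t_j\le CGRM^{-d/2}\sum_{0<|j|<M}|j|^{2-s}=o(R),
\]
since $s>2+d/2$. As $R\sigma^2$ is bounded, Lemma 1 applies there with a value of $\eta$ that tends to zero. It gives $\bar I_j\le(1+o(1))(1+\alpha)^d/v_j$. Equation~\ref{eq:vt} holds with
\[
A=(1+o(1))(1+\alpha)^d\,\frac{1+\delta}{1-\delta},
\]
and we again let $\delta\to0$. \hfill$\square$

\subsection{Evaluating the risk}\label{app:eval}

Write $v^\sigma_j=1/N+e_j$ with $e_j=1/[N(e^{\sigma^2|j|^2}-1)]$. Then
\[
\frac1{N\sigma^2|j|^2}-\frac1{2N}\le e_j\le\frac1{N\sigma^2|j|^2}.
\]
For every $X>0$,
\begin{equation}
\cR_0+\sum_je_j\lambda_j^2\le\cR(v^\sigma)\le\cR_0+R^2X^{-2s}+\sum_{|j|<X}e_j .\label{eq:split}
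\end{equation}
On the left, $\lambda_j$ is the optimal filter for $v^\sigma$, and we used the minimality of $\cR_0$. On the right, we used the cutoff $\min(M_0,X)$ in eq.~\ref{eq:pinsker}. Note also that $1/N=o(\cR_0)$.

For $d=1$, let $X\to\infty$ and use $\sum_{j\ne0}j^{-2}=\pi^2/3$. On the left, keep any fixed number of terms, for which $\lambda_j\to1$, and then let that number grow. This proves eq.~\ref{eq:d1}.

For $d=2$, take $X=(N\sigma^2R^2)^{1/2s}$ and put $Y=\min(X,1/\sigma)$. We have $\sum_{0<|j|<Y}|j|^{-2}=2\pi\ln Y+O(1)$, and the $e_j$ with $|j|\ge1/\sigma$ sum to $O(1/N\sigma^2)$. The right side of eq.~\ref{eq:split} is therefore at most
\[
\cR_0+\frac{2\pi\ln Y+O(1)}{N\sigma^2}.
\]
If $M<1/\sigma$, then $v_j\le2/(N\sigma^2|j|^2)$ for $|j|<M$, and eq.~\ref{eq:stationary} gives $R^2\le CM^{2s}/(N\sigma^2)$. In all cases, then, $M\ge cY$. Summing over $|j|<\min(M,1/\sigma)$ with $\lambda_j^2\ge1-2(|j|/M)^s$ gives a lower bound of the same form. The $O(1)$ term is negligible: along any subsequence with $\sigma\to0$ we have $\ln Y\to\infty$, and along any with $\sigma$ bounded below it contributes $O(1/N)$. This proves eq.~\ref{eq:d2}.

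For $d\ge3$, we have $\sum_{|j|<X}e_j\le CX^{d-2}/(N\sigma^2)$, and optimizing over $X$ gives the upper bound in eq.~\ref{eq:d3}. Conversely, $v_j^\sigma\ge1/(N\sigma^2|j|^2)$ gives
\[
\cR(v^\sigma)\ge\frac{cM^{d-2}}{N\sigma^2}+R^2M^{-2s}\ge cE,
\]
and $\cR(v^\sigma)\ge\cR_0$ by monotonicity. \hfill$\square$

\end{document}
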